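\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\K}{\mathfrak K}
\newcommand{\D}{\mathfrak D}
\newcommand{\bS}{\mathbb S}
\newcommand{\gl}[2]{\langle\, #1 \mid #2 \,\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The exterior algebra of edges]{Brackets, BV operators and master equations from the exterior algebra of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
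Kaufmann, Ward and Z\'u\~niga showed that odd operad-like structures carry Lie, Gerstenhaber and BV operations, and that the resulting master equation describes morphisms out of the Feynman transform. We give one short proof for all their types of graphs. The Lie, Gerstenhaber and BV axioms become linear and quadratic identities in an exterior algebra. The statement about the Feynman transform follows by summing over all labelings of the flags.
\end{abstract}
\maketitle

\section*{Introduction}

Summing over all ways to glue is a common source of algebraic structure in deformation theory and in string field theory. It produces Gerstenhaber's bracket \cite{Ge} and the BV algebra of surfaces of Sen and Zwiebach \cite{SZ}, and it gives meaning to the master equation
\begin{equation}\label{me}
dS+\Delta S+\tfrac12\{S,S\}=0 .
\end{equation}
Kaufmann, Ward and Z\'u\~niga \cite{KWZ} traced these structures to the fact that the edges of the underlying graphs are odd. They treat the types listed in Table \ref{types}, where nc means not necessarily connected. Their main result, collected in \cite[\S9]{KWZ}, is the following.

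\begin{main}
Let $\cO$ be an odd structure of one of the types in Table \ref{types}, and let $\cO_\bS$ be the direct sum of its spaces of coinvariants.
\begin{enumerate}
\item The sum of the non-self-gluings is an odd Lie bracket on $\cO_\bS$. For operads the same holds on $\bigoplus_n\cO(n)$. For cyclic, modular and nc-modular operads it holds on the cyclic coinvariants.
\item If there are self-gluings, their sum $\Delta$ has square zero and is a derivation of the bracket on $\cO_\bS$. The equation $\Delta^2=0$ also holds on the cyclic coinvariants and before taking coinvariants.
\item In the non-connected cases, the horizontal product makes $\cO_\bS$ a Gerstenhaber algebra. If there are also self-gluings, $\Delta$ is a BV operator which induces the bracket.
\item Let $\cO$ be dg and let $\cP$ be an ordinary dg structure of the same type. Then dg morphisms from the Feynman transform $\cF(\cO)$ to $\cP$ correspond naturally and bijectively to the degree zero solutions of \eqref{me} in the product of the coinvariants of $\cO\otimes\cP$. The same holds for any twisted $\cO$ and $\cP$ whose twists multiply to the odd twist.
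\end{enumerate}
\end{main}

The idea of the proof is to regard each possible edge as a Grassmann variable. The sum over all ways to add an edge is then multiplication by an odd element $\theta$. Parts (1) and (2) express $\theta^2=0$ on three, two and one vertices. Part (3) sorts the summands of $\theta$ by their endpoints. Part (4) comes from a single identity, which equates the left side of \eqref{me} with the failure of a morphism to commute with the differentials. No result of \cite{KWZ} is used.

Three comments fix the scope. First, (4) involves linear duals, and so presupposes finiteness conditions. These are implicit in \cite{KWZ} and are stated in \S\ref{setting}. Second, \cite{KWZ} also asserts the Jacobi identity for dioperads and PROP(erad)s before passing to coinvariants. We prove this when flags keep their names, and show in Example \ref{counter} that it is false when they are renumbered. Third, the fifth principle of \cite{KWZ}, on compactifications, is a point of view supported there by geometric examples, and we do not discuss it.

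In \S\ref{oddsec} we put all the types into one form. Parts (1)--(3) are proved in \S\ref{bvsec} and part (4) in \S\ref{mesec}. In \S\ref{discussion} we compare with earlier proofs and credit the ideas taken from them. The Appendix translates between sign conventions.

\section{Odd gluings}\label{oddsec}

\subsection{Background}
Vector spaces are graded, over a field of characteristic $0$. Differentials have degree $-1$, and the Koszul sign rule is in force.

A \emph{graph} consists of disjoint finite sets $X_1,\dots,X_n$, its \emph{vertices}, whose elements are called \emph{flags}, together with a set of disjoint pairs of flags, its \emph{edges}. The unpaired flags are the \emph{tails}. We let $\cG$ be one of five classes: trees, forests, one-vertex graphs, connected graphs, or all graphs.

Let $\Lambda$ be the exterior algebra with one generator $e=st=ts$ of degree $-1$ for each pair $\{s,t\}$ of distinct flags. On given vertices, a graph with ordered edges is recorded by a monomial $e_1\cdots e_r\in\Lambda$. The line spanned by this monomial is the odd twist $\K(\Gamma)=\mathrm{Det}(\mathrm{Edge}(\Gamma))$ of \cite{GK}. Written out, an algebra over the $\K$-twisted triple of $\cG$ is the following.

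\begin{df}\label{odddef}
An \emph{odd $\cG$-algebra} is a functor $A$ from finite sets and bijections to graded vector spaces, with a multilinear operation of degree $-r$
\[
\gl{e_1\cdots e_r}{a_1,\dots,a_n}\in A(\text{tails}),\qquad a_i\in A(X_i),
\]
for each graph in $\cG$ with ordered edges $e_1,\dots,e_r$. We require that $\gl{1}{a}=a$ and that the operations be
\begin{enumerate}
\item[(O1)] natural for bijections of flags;
\item[(O2)] alternating in the $e_i$ and graded symmetric in the $a_i$;
\item[(O3)] compatible with substitution:
\[
\gl{\alpha}{\gl{\beta}{a_1,\dots,a_m},a_{m+1},\dots,a_n}=\gl{\alpha\beta}{a_1,\dots,a_n}.
\]
\end{enumerate}
In the dg case the operations commute with $d$ in the graded sense.
\end{df}

We set $\gl{\alpha}{a_1,\dots,a_n}=0$ if two edges of the monomial $\alpha$ share a flag, and extend linearly in $\alpha$. The values then lie in $\bigoplus_XA(X)$. The \emph{coinvariants} $A_\bS=\bigoplus_nA(\{1,\dots,n\})_{\bS_n}$ are obtained from this sum by identifying $a$ with $\sigma a$ for each bijection $\sigma$.

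\subsection{The decorated types}\label{decor}
In the types of \cite{KWZ}, a vertex may carry more data: a division of its flags into inputs and outputs, a linear or cyclic order, or a genus label. For operads there is exactly one output. For nc-operads in the boxed form \cite[\S6.1.1(3)]{KWZ}, the flags are partitioned into blocks with one output each. We call a finite set with such data a \emph{corolla}.

An odd structure $\cO$ of a given type has a space $\cO(v)$ for each corolla $v$, and operations satisfying (O1)--(O3) for the graphs of that type. Each operation takes values at the corolla to which its graph contracts. Some odd structures are introduced in \cite{KWZ} as shifts of even ones. Proposition \ref{shift} shows that these have the form just described.

\begin{table}[ht]
\begin{tabular}{l|l}
type&$\cG$\\ \hline
operads, cyclic operads, their non-$\Sigma$ versions, dioperads, properads&trees\\
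PROPs, nc-dioperads, boxed nc-operads, nc-cyclic operads&forests\\
modular operads, wheeled properads&connected graphs\\
nc-modular operads, wheeled PROPs&all graphs
\end{tabular}
\medskip
\caption{The types and their classes of undecorated graphs.}\label{types}
\end{table}

\begin{lem}\label{forget}
Let $\cO$ be odd, and let $A(X)$ be the sum of the $\cO(v)$ over all corollas $v$ on the set $X$. Then $A$ is an odd $\cG$-algebra for the class in Table \ref{types}, and $A_\bS=\bigoplus_{[v]}\cO(v)_{\Aut v}=\cO_\bS$.
\end{lem}

\begin{proof}
Take a graph in $\cG$ and a corolla on each vertex. If some edge joins two inputs or two outputs, let the operation be zero on that summand. Otherwise the decorated graph is of the given type, and we use the operation of $\cO$. (A directed forest has no wheels, and a directed tree with one output at each vertex is rooted.) Gluing preserves the directions of the tails, so a forbidden edge occurs on one side of (O3) exactly when it occurs on the other. All remaining instances of the axioms are axioms of $\cO$.
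\end{proof}

The partial coinvariants in the Main Theorem are also of the form $A_\bS$. Equip the corollas with orders, and let $\cO(v)$ ignore the order. For rooted trees with linearly ordered inputs this gives $A_\bS=\bigoplus_n\cO(n)$. For trees with cyclically ordered flags it gives the cyclic coinvariants. In both cases the tails receive the planar order. For one-vertex graphs either kind of order restricts to the tails, and we obtain the full direct sum or the cyclic coinvariants.

It therefore suffices to prove (1)--(3) for odd $\cG$-algebras.

\section{Brackets, differentials and BV operators}\label{bvsec}

\subsection{The operations}
For elements $a_i\in A(X_i)$ with disjoint sets of flags, put
\[
\theta_{ij}=\theta_{ji}=\sum_{s\in X_i,\ t\in X_j}st\quad(i\ne j),\qquad
\theta_{ii}=\sum_{\{s,t\}\subset X_i}st .
\]
These are odd elements of $\Lambda$, so they anticommute and have square zero. Whenever $\cG$ contains the graphs involved, define
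\[
a_1a_2=\gl{1}{a_1,a_2},\qquad [a_1,a_2]=\gl{\theta_{12}}{a_1,a_2},\qquad \Delta a_1=\gl{\theta_{11}}{a_1}.
\]
These are the horizontal product, the sum of the non-self-gluings, and the sum of the self-gluings. By (O2) the first two are graded symmetric. The bracket with the customary signs is $\{a,b\}=(-1)^{|a|}[a,b]$; see \S\ref{signs}.

\begin{lem}\label{key}
If $c=\gl{\beta}{a_1,\dots,a_m}$, then
\begin{align*}
c\,a_{m+1}&=\gl{\beta}{a_1,\dots,a_{m+1}},\\
[c,a_{m+1}]&=\gl{(\textstyle\sum_{i\le m}\theta_{i,m+1})\,\beta}{a_1,\dots,a_{m+1}},\\
\Delta c&=\gl{(\textstyle\sum_{i\le j\le m}\theta_{ij})\,\beta}{a_1,\dots,a_m}.
\end{align*}
\end{lem}

\begin{proof}
We may assume that $\beta$ is a monomial with disjoint edges. The first line is (O3). In the other two, the terms on the right whose new edge meets an edge of $\beta$ vanish. By (O3), the remaining terms are those on the left.
\end{proof}

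\subsection{The identities}

\begin{thm}\label{identities}
In an odd $\cG$-algebra, each of the following holds whenever its operations are defined:
\begin{gather}
[[a,b],c]+(-1)^{|a|(|b|+|c|)}[[b,c],a]+(-1)^{|c|(|a|+|b|)}[[c,a],b]=0,\label{jac}\\
\Delta^2a=0,\label{sq}\\
\Delta[a,b]+[\Delta a,b]+(-1)^{|a|}[a,\Delta b]=0,\label{der}\\
(ab)c=a(bc),\label{ass}\\
[a,bc]=[a,b]c+(-1)^{(|a|-1)|b|}\,b[a,c],\label{leib}\\
\Delta(ab)=(\Delta a)b+(-1)^{|a|}a\,\Delta b+[a,b].\label{bv}
\end{gather}
The operations and the identities descend to $A_\bS$.
\end{thm}

\begin{proof}
Number $a,b,c$ as $1,2,3$. By Lemma \ref{key} and (O2), each term, together with its displayed sign, is an element of $\Lambda$ evaluated on the arguments in alphabetical order. Indeed, the displayed signs are the Koszul signs for moving all edges to the front and restoring that order. Term by term, the six equations become
\begin{gather*}
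(\theta_{13}+\theta_{23})\theta_{12}+(\theta_{12}+\theta_{13})\theta_{23}+(\theta_{12}+\theta_{23})\theta_{13}=0,\\
\theta_{11}\theta_{11}=0,\\
(\theta_{11}+\theta_{12}+\theta_{22})\theta_{12}+\theta_{12}\theta_{11}+\theta_{12}\theta_{22}=0,\\
1=1,\\
(\theta_{12}+\theta_{13})=\theta_{12}+\theta_{13},\\
(\theta_{11}+\theta_{12}+\theta_{22})=\theta_{11}+\theta_{22}+\theta_{12}.
\end{gather*}
All of these hold in $\Lambda$. Finally, classes in $A_\bS$ can be represented on disjoint sets of flags, and by (O1) the class of the result does not depend on the representatives.
\end{proof}

Together with \S\ref{decor}, equation \eqref{jac} is part (1) of the Main Theorem, \eqref{sq} and \eqref{der} are part (2), and \eqref{ass}--\eqref{bv} are part (3).

\begin{rmk}\label{variants}
The remaining variants in \cite{KWZ} are covered as follows.

(a) The odd PROP or nc-dioperad generated by an odd operad belongs to the second row of Table \ref{types}. Its gluings extend those of the operad, hence so does its bracket.

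(b) The $B_+$ version of an nc-operad is an odd operad with a product for which the Leibniz rules are imposed on the individual compositions. Summing them gives \eqref{leib}. The free extension described there has the bracket of the boxed version.

(c) Equation \eqref{sq} uses only one-vertex graphs, that is, anticommuting self-gluings. It thus applies to the chains on Schwarz's extended modular operads \cite{Sch}. There each gluing is preceded by a sweep along a circle, and two sweeps anticommute because the chains on a torus form a graded commutative algebra.
\end{rmk}

\section{The Feynman transform and the master equation}\label{mesec}

\subsection{The setting}\label{setting}
Fix a type. For a graph $\Gamma$ of this type, write $\cO(\Gamma)$ for the tensor product of the spaces at its vertices. Recall from \cite{GK} that a twist $\D$ assigns a graded line to each graph, compatibly with isomorphisms and substitution. A $\D$-twisted structure has operations
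\[
m_\delta\colon\cO(\Gamma)\to\cO(v),\qquad\delta\in\D(\Gamma),
\]
of degree $|\delta|$, where $\Gamma$ contracts to $v$.

Let $\cO$ and $\cP$ be dg structures with twists $\D$ and $\D'$, where $\D\otimes\D'=\K$. The basic case is $\D=\K$ with $\D'$ trivial. The spaces $\cO(v)\otimes\cP(v)$ form an odd structure, with operations $m_\delta\otimes m_{\delta'}$. Let $A$ be the odd $\cG$-algebra attached to it by Lemma \ref{forget}, and put
\[
A^{\Pi}_\bS=\prod_{[v]}\bigl(\cO(v)\otimes\cP(v)\bigr)_{\Aut v}.
\]

Fix two new flags $p,q$. For a corolla $v$ on $X$, let $E(v)$ be the set of connected graphs of the given type which have flags $X\sqcup\{p,q\}$, have $pq$ as their only edge, and contract to $v$. We list the vertex containing $p$ first.

We make the usual finiteness assumptions. Each $\cO(v)$ is finite dimensional (see Remark \ref{conventions} for the degreewise version), and for each $v$ only finitely many $\Gamma\in E(v)$ have $\cO(\Gamma)\ne0$. The second condition is automatic if genus labels are absent, nonnegative or stable. It ensures that each component of $\Delta a$ or $[a,b]$ depends on finitely many components of the arguments. Hence these operations and \eqref{jac}--\eqref{der} extend to $A^\Pi_\bS$.

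\begin{df}[\cite{GK}]
The \emph{Feynman transform} $\cF(\cO)$ is the free $\D'$-twisted structure on the duals $\cO(v)^*$, with differential $d_\cF=d_0-\partial$. Here $d_0$ is induced by the differential of $\cO^*$, and $\partial$ is the derivation which inserts an edge by the transpose of gluing:
\[
\partial|_{\cO(v)^*}=\frac12\sum_{\Gamma\in E(v)}m_{\delta'}\circ m_\delta^*,
\qquad\text{where }\delta\otimes\delta'=pq\in\K(\Gamma).
\]
\end{df}

The factor $\frac12$ accounts for the two ways to name the flags of the new edge. Thus each isomorphism class of one-edge graphs with fixed tails has its usual weight $1/|\Aut\Gamma|$. We will not need to know in advance that $d_\cF^2=0$.

For types without self-gluings, all terms below involving $\Delta$ or a loop are omitted.

\subsection{Summing over labelings}
A \emph{natural family} is a collection $T_v\in\cO(v)\otimes\cP(v)$ with $\sigma T_v=T_{\sigma v}$ for all bijections $\sigma$. Write $T_X$ for the formal sum of the $T_v$ over the corollas on $X$. The formula
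\[
(Na)_X=\sum_{\sigma\colon Y\xrightarrow{\sim}X}\sigma a,\qquad a\in A(Y),
\]
defines an isomorphism of complexes $N$ from $A^\Pi_\bS$ to natural families. Indeed, at each $v$ it is the norm map from the coinvariants to the invariants of the finite group $\Aut v$.

\begin{lem}\label{norm}
Let $S\in A^\Pi_\bS$ have degree zero, let $T=NS$, and let $T_\Gamma$ be the list of values of $T$ at the vertices of $\Gamma$. Then
\[
N\bigl(\Delta S+\tfrac12[S,S]\bigr)_v=\frac12\sum_{\Gamma\in E(v)}\gl{pq}{T_\Gamma}.
\]
\end{lem}

\begin{proof}
A bijection from a set of flags onto $X\sqcup\{p,q\}$ amounts to an ordered pair of flags, sent to $p$ and $q$, and a bijection of the others onto $X$. Apply this to the flags of $a$. Then apply it to the flags of $a$ and $b$ together, requiring $p$ to come from $a$ and $q$ from $b$. By (O1) we obtain
\begin{align*}
2\,(N\Delta a)_X&=\gl{pq}{(Na)_{X\sqcup\{p,q\}}},\\
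(N[a,b])_X&=\sum_{X=I\sqcup J}\gl{pq}{(Na)_{I\sqcup\{p\}},(Nb)_{J\sqcup\{q\}}}.
\end{align*}
Put $a=b=S$, add, divide by $2$ and take the component at $v$.
\end{proof}

\subsection{Morphisms and solutions}

\begin{thm}\label{methm}
There is a natural bijection between $\Hom_{dg}(\cF(\cO),\cP)$ and the degree zero solutions of \eqref{me} in $A^\Pi_\bS$.
\end{thm}

\begin{proof}
Let $\iota_v\in\cO(v)\otimes\cO(v)^*$ and $\iota_\Gamma\in\cO(\Gamma)\otimes\cO(\Gamma)^*$ be the tensors representing the identity maps. They are closed, and $(m_\delta\otimes1)\iota_\Gamma=(1\otimes m_\delta^*)\iota_v$, since both sides represent $m_\delta$.

First ignore the differentials. By freeness, a morphism $f\colon\cF(\cO)\to\cP$ amounts to equivariant maps $\cO(v)^*\to\cP(v)$ of degree zero. These amount to the natural family $T_v=(1\otimes f)\iota_v$, and hence to the degree zero element $S=N^{-1}T$. Each step is a bijection, natural in $\cO$ and $\cP$.

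Since $\iota_v$ is closed,
\[
dT_v=\bigl(1\otimes(d_\cP f-fd_0)\bigr)\iota_v .
\]
Since $f$ commutes with $m_{\delta'}$, for $\Gamma\in E(v)$ we have
\[
\gl{pq}{T_\Gamma}=(1\otimes f)(m_\delta\otimes m_{\delta'})\iota_\Gamma=(1\otimes f\,m_{\delta'}m_\delta^*)\iota_v .
\]
No sign occurs here, because one of $\delta,\delta'$ is even. Summing over $\Gamma$ and applying Lemma \ref{norm} gives
\begin{equation}\label{defect}
N\bigl(dS+\Delta S+\tfrac12[S,S]\bigr)_v=\bigl(1\otimes(d_\cP f-fd_\cF)\bigr)\iota_v .
\end{equation}
In degree zero $[S,S]=\{S,S\}$. So $S$ solves \eqref{me} exactly when $d_\cP f-fd_\cF$ vanishes on the generators. This map is a derivation along $f$, so it vanishes on the generators exactly when it is zero.
\end{proof}

This completes the proof of the Main Theorem. For operads, the edges from the first copy of $S$ to the second contribute the same amount to $[S,S]$ as those from the second to the first. Calling this amount $S\circ S$, equation \eqref{me} takes the familiar form $dS+S\circ S=0$.

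\begin{cor}\label{dsq}
$d_\cF^2=0$.
\end{cor}

\begin{proof}
The proof of \eqref{defect} does not use $d_\cP^2=0$, so we may take $\cP=\cF(\cO)$ and $f=\mathrm{id}$. Then $NS=\iota$ and $dS=-\Delta S-\frac12[S,S]$. By \eqref{jac}--\eqref{der},
\[
d^2S=\Delta\,dS+[dS,S]=-\Delta^2S-\bigl(\tfrac12\Delta[S,S]+[\Delta S,S]\bigr)-\tfrac12[[S,S],S]=0 .
\]
Since $N(d^2S)=(1\otimes d_\cF^2)\iota$, the derivation $d_\cF^2$ vanishes on the generators.
\end{proof}

\begin{rmk}\label{conventions}
(a) Finite dimensionality was used only for the identifications $\cO(\Gamma)^*=\cO^*(\Gamma)$ and $\cO(v)\otimes W=\Hom(\cO(v)^*,W)$. Suppose instead that the $\cO(v)$ are finite dimensional in each degree, and are all bounded below or all bounded above. Then the proof is unchanged, provided $(\cO(v)\otimes W)_n$ is read as $\prod_i\cO(v)_i\otimes W_{n-i}$. Some such proviso is needed even when all operations vanish, since the theorem then identifies tensors with linear maps.

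(b) Other normalizations of $\partial$ in the literature differ from ours by rescaling the generators. To reverse the sign of $\partial$, multiply them by $-1$ if there are no self-gluings, by $(-1)^{\#\mathrm{outputs}}$ in the directed cases, or by $(-1)^{g-1}$ in genus $g$. Multiplying by $\lambda^g$ rescales only the loop term. Coboundaries, such as the suspension in \cite[\S7.1]{KWZ}, are absorbed in the choice of $\D$ and $\D'$.
\end{rmk}

\section{Summary and Discussion}\label{discussion}

We match the four parts with \cite{KWZ}, in the numbering of its arXiv version, and compare with other proofs.

\subsection*{Parts 1, 2 and 3}
Theorem \ref{identities}, with Remark \ref{variants} and Proposition \ref{shift}, gives Corollary 1.14 and Theorems 2.18, 3.9, 3.12, 5.5 and 6.2--6.4 of \cite{KWZ}, subject to the correction below. There the types are treated in turn and related by suspensions and isomorphisms of twists. The proof of \eqref{bv} by sorting edges is the one given there. For modular operads, the Lie identities appear in \cite{Ba}, and in \cite{DSVV} they are derived from the quadratic relations among elementary gluings. Related BV structures are studied in \cite{DJPP,KW2}. A general theory of operations on coinvariants is part of the theory of Feynman categories \cite{KW}.

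The calculus of the $\theta_{ij}$ is not new. They behave as the edges in the Kontsevich--Willwacher operad of graphs. The identities in our proof are those which give the known maps from the Gerstenhaber and BV operads to that operad and its version with loops \cite{Wi,DR,MW}. The closest earlier work is that of Dotsenko, Shadrin, Vaintrob and Vallette \cite{DSVV}. Having established the Lie structure for odd modular operads, they enlarge it to an action of connected graphs. The passage from dioperads to cyclic operads, a case of Lemma \ref{forget}, is also known; see \cite{Po}.

The simplification here is to start from the graph calculus, and to realize it on named flags, where it is just multiplication in $\Lambda$. Lemma \ref{key} is then immediate from the definition of an odd structure. No presentation by generators and relations is needed, and no operad of graphs has to be constructed. Because the identities hold before any quotient is taken, the directed, planar, cyclic and non-connected statements all follow from the same six lines.

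\subsection*{Part 4}
Theorem \ref{methm} is \cite[Theorem 7.2]{KWZ}. For its proof, that paper refers to treatments of the separate types, such as \cite{Ba,MMS,Wa}, and to \cite{KW}, where a version for Feynman categories is formulated with invariants. The modular Feynman transform has also been developed through Koszul duality for groupoid-colored operads \cite{DSVV} and through modules over the Brauer properad \cite{St}.

Testing a morphism on generators is the classical argument, used in \cite{Ba}, and $\iota$ is the universal twisting morphism \cite{LV}. Lemma \ref{norm} is a form of Joyal's rules for derivatives and products of species \cite{Jo}. Summing over labelings, in place of the averaging used in \cite{Ba}, carries the equation to coinvariants without factorials or counts of automorphisms, for all types and twists together. The same identity \eqref{defect} also shows that the transform is a complex.

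\subsection*{A correction}
Theorems 3.5 and 3.9 of \cite{KWZ} include the Jacobi identity on $\bigoplus_{n,m}\cO(n,m)$ for dioperads and PROP(erad)s. If flags keep their names, as in \cite[Proposition 2.11]{KWZ}, this is \eqref{jac}. If the tails are renumbered after each gluing, it fails.

\begin{ex}\label{counter}
Take the free dioperad, properad or PROP on three generators without symmetries. Let $a$ have two inputs and one output, and let $b$ and $c$ each have no inputs and two outputs. A basis is given by decorated graphs with numbered tails. Consider the tree which joins the first outputs of $b$ and $c$ to the first and second inputs of $a$, respectively. It occurs exactly twice in the Jacobi sum, once with $c$ attached last and once with $b$ attached last.

In both cases the last gluing involves the same arities and the same positions. So any renumbering rule gives the free output of $c$ in the first term the number that it gives the free output of $b$ in the second. The two terms are distinct basis vectors and cannot cancel, whatever their signs. With the usual rule of inserting blocks, the same happens if $b$ and $c$ have one input each.
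\end{ex}

\appendix
\section{Shifts and Signs}

\subsection{Odd structures defined by shifts}
An ordinary structure $\cP$ has operations $m_\Gamma$ of degree zero which need no ordering of the edges. An anti-cyclic operad has associative gluings with $a\,{}_s\!\circ_t b=-(-1)^{|a||b|}\,b\,{}_t\!\circ_s a$. Iterating them gives operations $m_\Gamma$ for trees with oriented edges, which change sign when an edge is reversed. In \cite{KWZ}, the odd directed structures are defined as the shifts $\Sigma^m\mathrm{sgn}_m\otimes\cP(n,m)$, where $m$ counts outputs. The odd cyclic operads are defined as the shifts $\Sigma\cP$ of anti-cyclic ones.

\begin{prop}\label{shift}
These shifts satisfy \textup{(O1)--(O3)}. For operads and anti-cyclic operads, $\{\ ,\ \}$ is the shift of the usual bracket.
\end{prop}

\begin{proof}
In both cases the shift is $L(v)\otimes\cP(v)$ for a line $L(v)$. We give operations on $L$ and tensor them with the $m_\Gamma$.

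In the directed case, take a variable $x_t$ of degree $1$ for each output $t$. Let $L(v)$ be spanned by the product of the variables of $v$. If $t_i$ is the output flag of $e_i$, set
\[
\gl{e_1\cdots e_r}{l_1,\dots,l_n}=\frac{\partial}{\partial x_{t_1}}\cdots\frac{\partial}{\partial x_{t_r}}(l_1\cdots l_n).
\]
The axioms hold because these derivatives are anticommuting derivations.

In the cyclic case we use the determinant of the chain complex of a tree, as in \cite{GK}. Let $L(v)$ be spanned by $x$, of degree $1$, and write $x_i$ for its copy at the $i$th vertex. For an edge $e$ from $i$ to $j$ put $y_e=x_j-x_i$, and for a tree $\alpha=e_1\cdots e_r$ put $y_\alpha=y_{e_r}\cdots y_{e_1}$. After multiplication by $y_\alpha$, all the $x_i$ of the tree become equal. Define $\epsilon_\alpha=\pm1$ by
\[
x_1\cdots x_n=\epsilon_\alpha\,y_\alpha\,x_1,\qquad\text{and set}\qquad\gl{\alpha}{x,\dots,x}=\epsilon_\alpha x .
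\]
This satisfies (O1) and (O2). Like $m_\Gamma$, it changes sign when an edge is reversed, so the tensor product is independent of orientations. In the situation of (O3),
\[
x_1\cdots x_n=\epsilon_\beta\,y_\beta\,x_1x_{m+1}\cdots x_n=\epsilon_\beta\epsilon_\alpha\,y_\beta y_\alpha\,x_1=\epsilon_\beta\epsilon_\alpha\,y_{\alpha\beta}\,x_1 ,
\]
so $\epsilon_{\alpha\beta}=\epsilon_\alpha\epsilon_\beta$, as required.

Taking $n=2$ in these formulas gives $\{xa,xb\}=x\bigl(\sum_i a\circ_ib-(-1)^{|a||b|}\sum_jb\circ_ja\bigr)$ for operads, and $\{xa,xb\}=x\sum_{s,t}a\,{}_s\!\circ_tb$ for anti-cyclic operads.
\end{proof}

\subsection{The customary signs}\label{signs}
For $\{a,b\}=(-1)^{|a|}[a,b]$, the graded symmetry of $[\ ,\ ]$ and equations \eqref{jac}, \eqref{leib} and \eqref{bv} read
\begin{gather*}
\{a,b\}=-(-1)^{(|a|-1)(|b|-1)}\{b,a\},\qquad
\sum_{\mathrm{cyclic}}(-1)^{(|a|-1)(|c|-1)}\{\{a,b\},c\}=0,\\
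\{a,bc\}=\{a,b\}c+(-1)^{(|a|-1)|b|}\,b\{a,c\},\\
\{a,b\}=(-1)^{|a|}\Delta(ab)-(-1)^{|a|}(\Delta a)b-a\,\Delta b .
\end{gather*}
These are the usual axioms for an odd Lie bracket, a Gerstenhaber bracket, and the bracket of a BV operator.

\end{document}
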